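# The fine topology is the adelic topology: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorscheid and Salgado defined a "fine" topology on the points of any scheme with values in any topological ring. They proved that it recovers the strong topology and Weil's $S$-adelic and adelic topologies. We give a short proof from the definitions, without separatedness hypotheses. The main observation is that the usual place-by-place lifting of points to an affine cover can be made continuous at any one prescribed point. The proof of the set-theoretic identity $X(\prod L_v)=\prod X(L_v)$ then proves the topological identity as well.

## 1. The theorem

Rings are commutative. Fix a base ring $\Lambda$, and let $R$ be a topological ring that is a $\Lambda$-algebra.

**Affine topology.** For an affine $\Lambda$-scheme $V=\operatorname{Spec}B$, give $V(R)=\operatorname{Hom}_\Lambda(B,R)$ the coarsest topology for which all the functions $p\mapsto b(p)$, $b\in B$, are continuous.

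**Fine topology** [LS]. A *test* of a $\Lambda$-scheme $X$ is a $\Lambda$-morphism $\varphi:V\to X$ with $V$ affine. A set $W\subset X(R)$ is *fine open* if $\varphi^{-1}(W)$ is open in $V(R)$ for every test.

**Strong topology.** Call a topological $\Lambda$-algebra $L$ *good* if $L$ is local, $L^\times$ is open, and inversion is continuous on $L^\times$. Let $(U_i)$ be an open cover of $X$. Then
$$X(L)=\bigcup_i U_i(L), \tag{1}$$
because the only open subset of $\operatorname{Spec}L$ containing the closed point is the whole space. Take the $U_i$ to be affine, and call them *charts*. A set $W\subset X(L)$ is *strongly open* if each $W\cap U_i(L)$ is open in $U_i(L)$.

**Adelic topologies.** Let $k$ be a global field with adèle ring $\mathbf A$. Let $S$ be a finite set of places containing the archimedean ones, and let $\mathcal O_S$ be the ring of $S$-integers. The completions $k_v$ and their valuation rings $\mathcal O_v$ are good. The ring $\mathbf A$ is the directed union of the open subrings
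$$\mathbf A_T=\prod_{v\in T}k_v\times\prod_{v\notin T}\mathcal O_v\qquad(T\supset S\text{ finite}),$$
each of which has the product topology. For an $\mathcal O_S$-scheme $\mathcal X$ of finite type, the natural map
$$\mathcal X(\mathbf A_T)\longrightarrow\prod_{v\in T}\mathcal X(k_v)\times\prod_{v\notin T}\mathcal X(\mathcal O_v) \tag{2}$$
is bijective, as we reprove below. The *$T$-adelic topology* on $\mathcal X(\mathbf A_T)$ is the product of the strong topologies.

For a $k$-scheme $X$ of finite type, choose $S$ and such an $\mathcal X$ with $\mathcal X_k=X$. The *adelic topology* on $X(\mathbf A)=\mathcal X(\mathbf A)$ is the finest topology for which all the maps $j_T:\mathcal X(\mathbf A_T)\to X(\mathbf A)$ are continuous.

**Theorem A** (Lorscheid–Salgado [LS, Corollary 5.3 and Theorem 7.3]).

1. *If $L$ is good and $X$ is a $\Lambda$-scheme, the fine and strong topologies on $X(L)$ coincide.*
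2. *If $\mathcal X$ is an $\mathcal O_S$-scheme of finite type, the fine and $S$-adelic topologies on $\mathcal X(\mathbf A_S)$ coincide.*
3. *If $X$ is a $k$-scheme of finite type, the fine and adelic topologies on $X(\mathbf A)$ coincide.*

In [LS], part 1 is stated for Hausdorff $L=\Lambda$ and $X$ of finite type.

## 2. Earlier proofs and what is new

The best previous proof known to me is that of [LS], whose authors credit Brian Conrad for the adelic comparison. It takes a finite affine cover and shows that $\pi:\coprod U_i\to X$ is surjective and open, first on $S$-adelic points and then on adelic points. This reduces the theorem to the affine case, which is treated separately. Related later results of Christensen [Ch], on smooth morphisms over products of local rings, and of Dhillon [D], on adelic points of stacks, also use products of open surjections.

The bijection (2) is proved by Conrad [Co, Theorem 3.6], and in much greater generality by Bhatt [B]. I borrow the set-theoretic arguments from this literature: the diagonal gives injectivity, and lifting to an affine cover gives surjectivity (see [B, Example 8.6]). Lemma 1 below is the standard computation with principal open sets, as in [Co, Proposition 3.1] and [LS, Proposition 4.2].

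Theorem A itself is not new. The contribution is a proof with two simplifications.

- **Continuity is checked one point at a time.** The inverse of (2) can be computed from any choice of local lifts. For each point we choose lifts that are continuous at that point, however discontinuous they are elsewhere.
- **The passage to $\mathbf A$ is made on the test schemes.** There it uses only that the sets $\mathbf A_T^m$ form an open cover of $\mathbf A^m$. No cover of $X$ enters this step.

The effect on the ingredients of the earlier proof is as follows.

| Ingredient in [LS] | Here |
|---|---|
| Fine equals strong, through axioms (F1)–(F5) (§§2–5) | Lemma 1 |
| Surjectivity of $\pi$, through rings with maximally disconnected spectrum (Theorem 6.3) | Theorem not needed |
| Openness of $\pi$ over $\mathbf A_S$ (Lemma 7.1) | Not needed |
| Openness of $\pi$ over $\mathbf A$, after spreading out $\pi$ (Lemma 7.2) | Not needed |
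| The affine case (Corollary 2.2) | A consequence |
| Functoriality of the adelic topology (taken as known) | A consequence |
| The bijection (2) (taken as known) | Proved along the way |

The argument also works in greater generality. Proposition 2 holds over any base ring, for any family of good rings, and for every quasi-compact quasi-separated scheme.

Beyond elementary scheme theory we quote one fact, which [LS] already uses in setting up the adelic topology.

**Limit fact** [EGA, 8.14.2]. *If $\mathcal X$ is locally of finite presentation over $\Lambda$, the functor $B\mapsto\mathcal X(B)$ commutes with filtered colimits of $\Lambda$-algebras. In particular, every $\Lambda$-morphism $\operatorname{Spec}B\to\mathcal X$ factors through the spectrum of a finitely generated $\Lambda$-subalgebra of $B$.*

## 3. Proof of Theorem A

### Formal properties

Since $R$ is a topological ring, any set of algebra generators of $B$ already defines the affine topology on $V(R)$. Thus $m$ generators make $V(R)$ a subspace of $R^m$. Likewise $V(R)=V_{\Lambda'}(R)$ as spaces if $\Lambda\to R$ factors through a ring $\Lambda'$. Directly from the definition, the space $V(R)$ is functorial in $V$ and $R$, and $V(\prod R_v)=\prod V(R_v)$ as spaces.

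From now on, all point sets carry the fine topology. For an affine scheme this is the affine topology, since the identity is a test and every test is continuous for the affine topologies.

A map out of $X(R)$ is continuous exactly when its composite with every test is continuous. Hence a continuous $\Lambda$-homomorphism from $R$ to a topological $\Lambda'$-algebra $R'$ induces a continuous map
$$X(R)\longrightarrow X_{\Lambda'}(R'). \tag{3}$$
Indeed, its composite with a test factors as $V(R)\to V_{\Lambda'}(R')\to X_{\Lambda'}(R')$.

### One local ring

**Lemma 1.** *If $L$ is good and $U\subset X$ is an affine open subscheme, then $U(L)\to X(L)$ is an open embedding.*

*Proof.* The map is injective and continuous. Let $O\subset U(L)$ be open, and let $\varphi:V\to X$ be a test. By (1), the set $\varphi^{-1}(O)$ is covered by the sets $D(f)(L)$, where $D(f)$ runs over the principal open subschemes of $V$ that map into $U$. It meets each $D(f)(L)$ in an open subset, since $D(f)\to U$ is a morphism of affine schemes.

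Moreover, $D(f)(L)=\{p:f(p)\in L^\times\}$ is an open subspace of $V(L)$, because $L^\times$ is open and the extra generator $1/f$ is continuous on this set. So $\varphi^{-1}(O)$ is open. ∎

### Products

**Proposition 2.** *Let $R=\prod_vL_v$ be any product of good $\Lambda$-algebras, and let $X$ be a quasi-compact quasi-separated $\Lambda$-scheme. Then*
$$c:X(R)\longrightarrow P:=\prod_vX(L_v)$$
*is a homeomorphism.*

*Proof.* The map $c$ is continuous by (3). We may assume that $P$ is nonempty.

*Injectivity.* Suppose $c(y)=c(z)$. The equalizer $E\to\operatorname{Spec}R$ of $y$ and $z$ is a base change of the diagonal of $X$, so it is a quasi-compact immersion. Thus $E$ is a closed subscheme of some $D(f_1)\cup\dots\cup D(f_r)$.

Every $\operatorname{Spec}L_v\to\operatorname{Spec}R$ factors through $E$. So $f_1,\dots,f_r$ generate the unit ideal in every $L_v$, and hence in $R$. Therefore $E=\operatorname{Spec}R/I$ for an ideal $I$. This ideal maps to zero in every $L_v$, so $I=0$ and $y=z$.

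*The inverse.* Choose finitely many charts $U_i$ covering $X$. Then $U=\coprod U_i$ is affine, so $\pi:U\to X$ is a test.

Fix $x=(x_v)\in P$. For each $v$, choose a chart with $x_v\in U_{i(v)}(L_v)$. Define a set-theoretic section $s_v:X(L_v)\to U(L_v)$ of $\pi$ as follows: lift the points of $U_{i(v)}(L_v)$ to the summand $U_{i(v)}$, and lift all other points arbitrarily, using (1). By Lemma 1, $s_v$ is continuous at $x_v$.

A map into a product is continuous at a point if all its coordinates are. Hence
$$g:\ P\xrightarrow{\ \prod s_v\ }\prod_vU(L_v)=U(R)\xrightarrow{\ \pi\ }X(R)$$
is continuous at $x$. By construction $c\circ g=\mathrm{id}_P$. Since $c$ is injective, it is bijective and $g=c^{-1}$, whichever $x$ was chosen. So $c^{-1}$ is continuous at every point. ∎

### Unions of open subrings

**Lemma 3.** *Let $\mathcal X$ be locally of finite presentation over $\Lambda$, and put $X=\mathcal X_{\Lambda'}$ for a $\Lambda$-algebra $\Lambda'$. Let $R$ be a topological $\Lambda'$-algebra that is a directed union of open $\Lambda$-subalgebras $R_T$. Then $W\subset X(R)$ is open if and only if its inverse image $W_T\subset\mathcal X(R_T)$ is open for every $T$.*

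*Proof.* If $W$ is open, so is each $W_T$, by (3).

Conversely, suppose all $W_T$ are open, and let $\varphi:V\to X$ be a test. By the limit fact, $V\to X\to\mathcal X$ factors through some $\psi:V_0\to\mathcal X$ with $V_0$ affine of finite type over $\Lambda$. Choose generators, so that $V_0(R)\subset R^m$. The subspaces $V_0(R_T)=V_0(R)\cap R_T^m$ form an open cover of $V_0(R)$, and
$$\psi^{-1}(W)\cap V_0(R_T)=\psi^{-1}(W_T)$$
is open in $V_0(R_T)$. So $\psi^{-1}(W)$ is open in $V_0(R)$. Its inverse image under the continuous map $V(R)\to V_0(R)$ is $\varphi^{-1}(W)$, which is therefore open. ∎

### Conclusion

By (1) and Lemma 1, the spaces $U_i(L)$ form an open cover of $X(L)$. This proves part 1 of Theorem A.

Since $\mathcal O_S$ is noetherian, an $\mathcal O_S$-scheme $\mathcal X$ of finite type is quasi-compact, quasi-separated and of finite presentation. By Proposition 2 and part 1, the map (2) is bijective, and the fine topology on $\mathcal X(\mathbf A_T)$ is the $T$-adelic topology for every $T\supset S$. Taking $T=S$ proves part 2. Lemma 3, with $\Lambda=\mathcal O_S$, $\Lambda'=k$, $R=\mathbf A$ and $R_T=\mathbf A_T$, then proves part 3. ∎

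**Corollary.** *The adelic topology on $X(\mathbf A)$ is independent of $S$, the model and the charts. It is functorial in $X$, and it is the affine topology when $X$ is affine.*

*Proof.* The fine topology involves no choices. It is functorial because a test followed by a morphism is a test. Its agreement with the affine topology was noted above. ∎

## 4. The lifting theorem

The other theorem of [LS] characterizes the rings over which points always lift to affine covers. It is no longer needed for Theorem A, but it too has a short proof, with no induction on the cover. The rings in question are the commutative clean, or exchange, rings, whose characterizations by idempotents are known [N], [M, Theorem 1.7].

**Theorem B** ([LS, Theorem 6.3]). *For a $\Lambda$-algebra $R$, the following are equivalent.*

1. *Any two distinct closed points of $\operatorname{Spec}R$ are separated by a clopen set.*
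2. *For every finite affine open cover $(U_i)$ of a $\Lambda$-scheme $X$, the map $(\coprod U_i)(R)\to X(R)$ is surjective.*
3. *Whenever $1=h_1+\dots+h_n$ in $R$, there are idempotents $e_i\in(h_i)$ with $1=e_1+\dots+e_n$.*

*Proof.* Recall that $\operatorname{Spec}R$ is quasi-compact, and that each nonempty closed subset contains a closed point.

$1\Rightarrow2$. Let $x\in X(R)$, and let $\mathfrak m$ be a closed point of $\operatorname{Spec}R$. Choose $i$ with $\mathfrak m\in x^{-1}(U_i)$. Intersect the complement of $x^{-1}(U_i)$ with all clopen neighbourhoods of $\mathfrak m$. The result is closed and, by condition 1, has no closed point. So it is empty. By quasi-compactness, a single clopen neighbourhood $C_{\mathfrak m}$ lies in $x^{-1}(U_i)$.

The union of the $C_{\mathfrak m}$ is open and contains all closed points, so it is $\operatorname{Spec}R$. Take a finite subcover and make it disjoint. On each piece $x$ lands in one $U_i$, so $x$ lifts.

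$2\Rightarrow3$. Lift the identity of $\operatorname{Spec}R$ to $\coprod D(h_i)$. This partitions $\operatorname{Spec}R$ into clopen sets $D(e_i)\subset D(h_i)$, where the $e_i$ are idempotents with sum $1$. Since $h_i$ is invertible in $Re_i$, we have $e_i\in(h_i)$.

$3\Rightarrow1$. For distinct maximal ideals $\mathfrak m$ and $\mathfrak n$, write $1=h_1+h_2$ with $h_1\in\mathfrak m$ and $h_2\in\mathfrak n$. The partition $\operatorname{Spec}R=V(e_1)\sqcup V(e_2)$ separates them. ∎

## 5. Two steps of the earlier proof that we avoid

Neither of the following points affects the truth of Theorem A.

**Openness over $\mathbf A$.** The proof of [LS, Lemma 7.2] uses the equality $\pi(j_T^{-1}O)=j_T^{-1}(\pi O)$ for open $O\subset U(\mathbf A)$. This equality can fail. Take the standard cover $U=\mathbb A^1\sqcup\mathbb A^1$ of $\mathbb P^1$ and a place $v\notin T$. Let $O$ consist of the points whose $v$-component lies in the first summand and has absolute value greater than $1$. The left side is empty. The right side is not, because $\mathbb P^1(\mathbf A_T)=\mathbb P^1(\mathbf A)$. That route therefore needs a further input, such as openness of the maps $j_T$. Lemma 3 needs no such input.

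**Fibre products.** [LS, Proposition 2.1] asserts that the fine topology commutes with all fibre products, for every topological ring. This is too general. Let $Z$ be the line with doubled origin, with its two charts $U_1$ and $U_2$. Then $(U_1\times_ZU_2)(\mathbf A)=\mathbb G_m(\mathbf A)$ has the idèle topology. But $U_1(\mathbf A)\times_{Z(\mathbf A)}U_2(\mathbf A)$ is $\mathbf A^\times$ with the strictly coarser topology induced from $\mathbf A$. Our proof uses no topological statement about fibre products.
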